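\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\title{Coding Against Insufficiently Myopic Adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An adversary observes a binary codeword non-causally through a symmetric
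memoryless channel, and then erases or flips at most a fraction $p$ of the
bits. The encoder has private randomness but shares none with the decoder.
The capacity is known when the observation is sufficiently noisy, and we treat
the opposite regime. Let $q$ be the probability that an observation leaves the
bit in doubt. Against erasures, the capacity is $1-p$ if and only if $p\le q$.
In particular, it is $1-p$ for every $p$ under a binary symmetric observation
with any positive noise level. It is positive if and only if $p<(1+q)/2$, and
in between our bounds coincide if the Gilbert--Varshamov bound is tight.
Against flips, any amount of binary symmetric observation noise permits a
positive rate beyond the Plotkin point $p=1/4$. This answers a question of Dey,
Jaggi and Langberg. We also prove that, up to its boundary, their sufficient
myopia condition is necessary for the capacity against flips to be $1-h(p)$.
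\end{abstract}

\section{Introduction}\label{sec:intro}
Fig.~\ref{fig:setup} shows the channel studied in this paper.
\begin{figure}[!ht]
\[
\begin{array}{ccccc}
M\to\boxed{\text{Encoder}}\to & \bX & \longrightarrow &
 \boxed{\text{erase or flip}} & \xrightarrow{\ \bY\ }\boxed{\text{Decoder}}\to\hat M\\
 & \downarrow & & \uparrow{\scriptstyle\bJ} & \\
 & \boxed{V} & \xrightarrow{\ \bZ\ } & \boxed{\text{Adversary}} &
\end{array}
\]
\caption{Communication in the presence of a myopic adversary}\label{fig:setup}
\end{figure}
An encoder with private randomness maps a message $M$ to a binary word $\bX$ of
length $n$. An adversary who knows the code receives the output $\bZ$ of a
memoryless channel $V$ with input $\bX$. Having seen all of $\bZ$, it selects
at most $pn$ positions, which are erased in one model and flipped in the other.
The decoder has to recover $M$ from the resulting word $\bY$. Such an adversary
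is called \emph{myopic}. If $V$ is noiseless, it is \emph{omniscient}, and we
have the classical minimum distance problem. If $V$ is useless, it is
\emph{blind}, and the capacities are $1-p$ and $1-h(p)$.

Dey, Jaggi and Langberg~\cite{djl} proved that the blind capacity is achieved
whenever it exceeds the capacity of $V$. The adversary is then
\emph{sufficiently myopic}. In the opposite regime they examined flips with a
binary symmetric observation, and erasures with an erasure observation. In both
examples, deterministic codes do no better than against an omniscient
adversary. For flips, they asked whether a stochastic encoder can do
better~\cite[Sec.~I, footnote]{djl}. The obstacle is that this adversary can
decode whatever the decoder is guaranteed to decode, so no secret key can be
sent. We answer the question in the affirmative. For erasures, we find the
exact range in which the blind capacity is achieved and the exact range in
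which the capacity is positive.

Our approach has parallels with the work of Budkuley, Dey and
Prabhakaran~\cite{bdp} on arbitrarily varying remote sources. Their binning
rate has to withstand only those jamming strategies which are consistent with
an observed type. Their analysis rests on a refined Markov
lemma~\cite{bdp,bdp2}: a codeword whose conditional law is flat behaves
typically against every fixed jamming vector. There, the code is drawn using
unlimited shared randomness. Here we create flatness with a sparse private
perturbation, which the adversary cannot locate even when it knows the message.
Most jamming strategies then leave evidence that identifies the true message,
and the code needs distance only against the others.

Myopic adversaries were introduced by Sarwate~\cite{sarwate}, who found the
capacity under shared randomness. Conditions for a positive rate, in the spirit
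of symmetrizability~\cite{cn}, appear in~\cite{sym,yadav}. The Gaussian model is
studied in~\cite{zvjs}, authentication is studied in~\cite{bk}, and \cite{mono}
is a survey. The construction closest to ours is that of Dey, Jaggi, Langberg
and Sarwate~\cite{jump} for an erasing adversary with a one-symbol delay. From
it we take the use of a base codeword with sparse, message-dependent private
noise, followed by the elimination of rival messages. Our adversary is
non-causal and may select the rival after seeing most of that noise, so our
noise and tests are different.\footnote{Statements from~\cite{djl} refer to its
arXiv version. As we recall them, its journal version has an erasure example in
which private randomness helps, and \cite{yadav} has positive-rate results for
insufficiently myopic adversaries. We claim no priority for the bare fact that
private randomness can help against erasures.}

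Section~\ref{sec:setup} fixes the notation and the model, and
Section~\ref{sec:results} contains the two theorems. They are proved in
Sections~\ref{sec:erase} and~\ref{sec:flip}, with details in the appendices.
Section~\ref{sec:conc} lists what remains open.

\section{Notation and Problem Setup}\label{sec:setup}
\subsection{Notation and Preliminaries}
Vectors are in boldface, $[n]=\{1,\dots,n\}$, and $\one_F$ is the indicator
vector of a set $F$. We write $|\bx|$ for Hamming weight, $d$ for Hamming
distance, and $d_F$ for the distance restricted to $F$. Logarithms are binary.
The binary entropy function is $h$, its inverse $h^{-1}$ takes values in
$[0,1/2]$, and $a*r=a(1-r)+r(1-a)$. The binary symmetric and erasure channels
are BSC$(\sigma)$, with $\sigma\le1/2$, and BEC$(q)$.

Let $\mathsf M(n,d)$ be the largest size of a binary code of length $n$ and
minimum distance at least $d$, and put
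\[
\alpha(\delta)=\limsup_{n\to\infty}\tfrac1n\log\mathsf M(n,\lceil\delta n\rceil).
\]
We use four standard facts.
\begin{itemize}
\item \emph{Gilbert--Varshamov (GV) and Plotkin bounds}~\cite{vl}. We have
$1-h(\delta)\le\alpha(\delta)\le1-2\delta$ for $\delta\le1/2$, and
$\alpha(\delta)=0$ for $\delta\ge1/2$.
\item \emph{Strong converse}~\cite{ck}. At a rate above the capacity of a
discrete memoryless channel, the best average probability of correct decoding
tends to zero. This covers randomized encoders and decoders, since their
randomness can be fixed.
\item \emph{Mrs.\ Gerber's lemma}~\cite{wz}. The map $v\mapsto h(a*h^{-1}(v))$
is convex. If $\bY$ is $\bX$ plus i.i.d.\ Bernoulli$(a)$ noise independent of
$(M,\bX)$, then $H(\bY|M)\ge nh\big(a*h^{-1}(H(\bX|M)/n)\big)$.
\item \emph{Hoeffding's inequality}~\cite{hoef}. A sum of $k$ independent
variables in $[-B,B]$ is at least $\gamma k$ below its mean with probability at
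most $e^{-k\gamma^2/(2B^2)}$.
\end{itemize}

\subsection{The Problem Setup}
The channel $V$ has input alphabet $\{0,1\}$ and a finite output alphabet. It
is \emph{symmetric}: there is an involution $z\mapsto\bar z$ with
$V(z|1)=V(\bar z|0)$. An $(n,R)$ code consists of a stochastic encoder
$P(\bx|m)$ and a decoder $\phi$, for $\lceil2^{nR}\rceil$ equiprobable messages.
A jamming strategy is a conditional law $Q_{\bJ|\bZ}$ on binary vectors of
weight at most $pn$. In the \emph{erasure model}, $\bY$ is $\bX$ with the
positions in $E=\{i:J_i=1\}$ erased. In the \emph{flip model},
$\bY=\bX\oplus\bJ$. The error probability is
\[
\epsilon_n=\max_{Q_{\bJ|\bZ}}\PP(\phi(\bY)\ne M).
\]
The capacities $C_E(V,p)$ and $C_F(V,p)$ of the two models are the suprema of
the rates $R$ for which some sequence of $(n,R)$ codes has $\epsilon_n\to0$.
Jamming at random positions shows that $C_E\le1-p$ and $C_F\le1-h(p)$.

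\section{The Main Results}\label{sec:results}
Call an output $z$ \emph{ambiguous} if $V(z|0)V(z|1)>0$. Every other output
reveals the input. Let $c$ be the capacity of $V$, and define
\[
q=\sum_{z\text{ ambiguous}}V(z|0),\qquad
\lambda=\min_{z\text{ ambiguous}}\frac{V(z|1)}{V(z|0)},
\]
with $\lambda=1$ if $q=0$. Thus $q$ is the erasure probability for a BEC, while
$q=1$ for every BSC$(\sigma)$ with $\sigma>0$. By symmetry, the likelihood ratio
of an ambiguous output lies in $[\lambda,1/\lambda]$. Also, the set
\[
A=\{i:Z_i\text{ is ambiguous}\}
\]
is independent of $(M,\bX)$ and contains each position independently with
probability $q$.

\begin{theorem}[Erasures]\label{thm:erase}
Let $0<p<1$.
\begin{enumerate}[(a)]
\item If $p\le q$, then $C_E(V,p)=1-p$.
\item If $q<p<(1+q)/2$ and $\delta=(p-q)/(1-q)$, then
\begin{equation}\label{eq:sandwich}
(1-q)(1-h(\delta))\le C_E(V,p)\le(1-q)\,\alpha(\delta).
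\end{equation}
If in addition $\delta\le q$, then
\begin{equation}\label{eq:factor}
C_E(V,p)\le\frac{(1-q)(1-h(\delta))}{1-\delta}.
\end{equation}
\item If $p\ge(1+q)/2$, then $C_E(V,p)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Flips]\label{thm:flip}
Let $0<p<1/2$.
\begin{enumerate}[(a)]
\item If $q=1$, then $C_F(V,p_0)>0$ for some $p_0>1/4$.
\item If $\Delta:=c-(1-h(p))>0$, then
$C_F(V,p)\le1-h\big(p*h^{-1}(2p^2\Delta/3)\big)<1-h(p)$.
\item If $V$ is a BSC$(\sigma)$ with $\sigma\le p$, then
$C_F(V,p)\le(1-2p^2/5)(1-h(p))$.
\end{enumerate}
\end{theorem}
The achievability statements hold even if the adversary is told the message.

The upper bound in~\eqref{eq:sandwich} is at most $1-2p+q<1-p$. Hence
$C_E=1-p$ exactly when $p\le q$, and $C_E>0$ exactly when $p<(1+q)/2$. For a
BSC$(\sigma)$ observation, the equality $C_E=1-p$ was known when
$h(\sigma)>p$~\cite[Sec.~III]{djl}. Theorem~\ref{thm:erase} gives it for all
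$\sigma>0$ and all $p$, which determines the capacity of this model.

In case (b), the bounds in~\eqref{eq:sandwich} agree if the GV bound is tight.
Any improvement of our lower bound would therefore improve the binary GV
exponent. The bound~\eqref{eq:factor} needs no such hypothesis, and it fixes
the capacity within a factor $1/(1-\delta)<2$. For $0<q<1$ it yields
\[
C_E(V,p)=1-q-(p-q)\log\frac1{p-q}+O(p-q)\qquad\text{as }p\downarrow q .
\]
As an example, a BEC$(1/2)$ observation and $p=0.55$ give
$0.265\le C_E\le0.296$, whereas deterministic codes have capacity
zero~\cite{djl}.

For flips, the omniscient capacity is $\alpha(2p)\le\max\{0,1-4p\}$. Since
$C_F$ is non-increasing in $p$, Theorem~\ref{thm:flip}(a) gives
$C_F(V,p)>\alpha(2p)$ on an open interval around $p=1/4$. For every
BSC$(\sigma)$ with $0<\sigma\le1/4$, this interval contains values $p>\sigma$,
which answers the question in~\cite{djl}. On the other hand, \cite{djl} shows
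that $C_F=1-h(p)$ when $\Delta<0$, and part~(b) shows that this fails whenever
$\Delta>0$. For a BSC$(\sigma)$ observation, $C_F=1-h(p)$ if and only if
$\sigma>p$, and by part~(c) the capacity jumps at $\sigma=p$.

\section{Proof of Theorem~\ref{thm:erase}}\label{sec:erase}
\subsection{Achievability}\label{sec:erase:ach}
We describe the scheme here and complete its analysis in
Appendix~\ref{app:erase}. The case $p=q$ follows from~\eqref{eq:sandwich} by
monotonicity in $p$. It therefore suffices to achieve every $R<1-p$ when $p<q$,
and every $R<(1-q)(1-h(\delta))$ in case~(b). As $h(\delta)\ge\delta$, we have
$R<1-p$ in both cases.

Fix a small $\eta>0$, and put $\ell=\lceil12/\eta\rceil$ and $\theta=\eta/4$.
We take $n$ to be a multiple of $\ell$. Other lengths are handled by padding a
code designed for a slightly larger $p$.

\noindent\emph{Code construction:}
\begin{itemize}
\item For each message $m$, draw a uniform base word $\bu(m)\in\{0,1\}^n$ and a
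uniform partition $\Pi_m$ of $[n]$ into groups of size $\ell$, all
independently. A good realization is fixed and made public.
\end{itemize}
\emph{Encoder operations:}
\begin{itemize}
\item The encoder starts from $\bu(m)$. Independently in each group of $\Pi_m$,
it inverts one uniformly chosen bit with probability $\theta$, and otherwise
does nothing. The result is $\bX$.
\end{itemize}
\emph{Decoder operations:}
\begin{itemize}
\item A message $m'$ is \emph{admissible} if no group of $\Pi_{m'}$ contains two
unerased positions at which $\by$ differs from $\bu(m')$. The decoder outputs
the first admissible message.
\end{itemize}
\emph{Error analysis:}
\begin{itemize}
\item The true message $m$ is always admissible. Every other admissible message
lies in
\[
\cL(m,E)=\{m'\ne m:\ d_{E^c}(\bu(m),\bu(m'))\le2n/\ell\}.
\]
This list has bounded size, and it is determined by $m$ and $E$.
\item Suppose that $|A\setminus E|\ge\eta n$. Given the adversary's knowledge,
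the inverted bits are spread over most of $A$. With high probability, each
rival $m'$ in the list has a group containing two unerased inverted bits, and
is thereby rejected.
\item Suppose that $|A\setminus E|<\eta n$. The adversary has then spent about
$qn$ erasures on $A$, which is impossible if $p<q$. Otherwise it has about
$(p-q)n$ erasures left for the remaining $(1-q)n$ positions, and a random code
at the GV rate withstands these.
\end{itemize}

\begin{remark}
The choice of rate resembles that of the binning rate
in~\cite{bdp}. We do not protect the base words against all erasure patterns.
We protect them only against patterns consistent with the event that a rival
survives the decoder's test. These patterns nearly contain $A$, a random set
which the adversary does not control. Lemma~\ref{lem:flat} supplies the
flatness needed to exclude all other patterns.
\end{remark}

\subsection{The proof of the upper bounds}
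Let $q<p$ and $\delta=(p-q)/(1-q)$, and consider $(n,R)$ codes with
$\epsilon_n\to0$. Write $\bx^E$ for $\bx$ with the positions in $E$ erased. Call
$(m,\bx,A)$ \emph{safe} if $|A|\le pn$ and $\phi(\bx^E)=m$ for every
$E\supseteq A$ with $|E|\le pn$.

\begin{claim}\label{cl:safe}
The triple $(M,\bX,A)$ is safe with probability tending to one. If $(m,\bx,A)$
and $(m',\bx',A')$ are safe and $m\ne m'$, then
\begin{equation}\label{eq:sep}
|A\cup A'\cup\{i:x_i\ne x_i'\}|>pn .
\end{equation}
\end{claim}
\begin{IEEEproof}
The adversary knows $\bX^A$. When $|A|\le pn$, it can evaluate $\phi(\bX^E)$ for
all permitted $E\supseteq A$. If two of these sets give different outputs, it
uses each with probability $1/2$. Otherwise it uses $E=A$. Hence the triple is
unsafe with probability at most $2\epsilon_n+\PP(|A|>pn)\to0$. If the set $E$
in~\eqref{eq:sep} had size at most $pn$, the word $\bx^E=\bx'^E$ would be
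decoded as both $m$ and $m'$.
\end{IEEEproof}

Since $A$ is independent of $M$, there is a fixed set $A$ of size $qn+o(n)$ for
which at least half of the messages have a safe triple. Pick one word for each
such message and restrict it to $A^c$. By~\eqref{eq:sep}, this is a code of
length $n'=n-|A|$ and distance at least $d=\lfloor pn\rfloor-|A|+1$. Let
$n''=\lfloor d/\delta\rfloor$, so that $n'$ and $n''$ are both $(1-q)n+o(n)$.
Shortening gives
\[
2^{nR-1}\le\mathsf M(n',d)\le2^{|n'-n''|}\,\mathsf M(n'',\lceil\delta n''\rceil).
\]
Thus $R\le(1-q)\alpha(\delta)$. This proves the upper bound
in~\eqref{eq:sandwich}, and also part~(c).

For~\eqref{eq:factor} we resample the codeword through an auxiliary channel.
This is a probabilistic form of the Bassalygo--Elias argument; see~\cite{ag} for
other code bounds obtained from auxiliary channels. The gain here comes from
placing the errors of that channel inside $A$.

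Let $0<\delta'<\delta\le q$ and $t=(1-q)/(1-\delta')\le1$. Let $\bT$ be the
output for $\bX$ of a memoryless channel that keeps, flips and erases a bit with
probabilities $1-q$, $t\delta'$ and $1-t$. Its capacity is $t(1-h(\delta'))$.
Suppose that $R$ exceeds this value. Let $(M',\bX')$ be a conditionally
independent copy of $(M,\bX)$ given $\bT$, and put
\[
A=\{i:T_i\ne X_i\},\qquad A'=\{i:T_i\ne X_i'\}.
\]
Both $(M,\bX,A)$ and $(M',\bX',A')$ have the law of the triple in
Claim~\ref{cl:safe}. By the strong converse, $\PP(M=M')\to0$. The words $\bX$
and $\bX'$ agree outside $A\cup A'$, so~\eqref{eq:sep} gives
$\PP(|A\cup A'|>pn)\to1$.

Now let $\xi_i=\PP(X_i=T_i|\bT)$. It has mean $1-q$ and vanishes when $T_i$ is
erased. By the Cauchy--Schwarz inequality,
\[
\PP(i\notin A\cup A')=\EE\,\xi_i^2\ge\frac{(1-q)^2}{t}=(1-q)(1-\delta')>1-p .
\]
Thus $\EE|A\cup A'|/n$ is at most a constant smaller than $p$, a contradiction.
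Hence $R\le t(1-h(\delta'))$, and letting $\delta'\uparrow\delta$
proves~\eqref{eq:factor}.

\section{Proof of Theorem~\ref{thm:flip}}\label{sec:flip}
\subsection{Achievability}
A flipping adversary can forge any sparse perturbation. We therefore choose one
that is costly to forge and hard to locate: a random line in a grid. Hiding the
graph of a polynomial among noise points is familiar from~\cite{js}.

Let $q=1$. Fix an even $\ell$ with $\lambda\ell>\sqrt\ell/2+4$, and a large prime
$N>\ell$. A \emph{cell} is the grid $[\ell]\times\mathbb F_N$, with $b=\ell N$
positions. A \emph{label} $\omega=(\bu,\pi_1,\dots,\pi_\ell)$ consists of a word
$\bu\in\{0,1\}^b$ and $\ell$ permutations of $\mathbb F_N$. Its \emph{lines} are
the $N^2$ sets
\[
\{(k,\pi_k(s_0+s_1k)):k\in[\ell]\},\qquad s_0,s_1\in\mathbb F_N .
\]
Each position lies on $N$ lines, and two lines share at most one position. To
\emph{send} $\omega$ means to transmit $\bX=\bu\oplus\one_\Lambda$, where
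$\Lambda$ is a uniformly chosen line of $\omega$.

For labels $\omega,\omega'$ with words $\bu,\bu'$, let $D=\{i:u_i\ne u_i'\}$ and
$\nu=2-4\lambda/N$. Define
\begin{align*}
f_D(\omega,\by)&=\min\Big\{\frac\ell2,\ \max_{\text{lines }\Lambda'\text{ of }\omega}
 |\{i\in\Lambda'\setminus D:y_i\ne u_i\}|\Big\},\\
g(\omega,\omega',\by)&=d(\by,\bu')-d(\by,\bu)
 +\nu\big[f_D(\omega,\by)-f_D(\omega',\by)\big].
\end{align*}
The score $g$ changes sign when the labels are exchanged. When $\omega$ is sent
and $\bz$ is observed on the cell, put
\[
\Gamma(\omega,\omega',\bz)=\min_F\Big\{
\EE\big[g(\omega,\omega',\bX\oplus\one_F)\,\big|\,\omega,\bz\big]+\nu|F|\Big\},
\]
where $F$ ranges over all subsets of the cell. Both $g$ and $\Gamma$ lie in
$[-2b,2b]$. The next lemma is proved in Appendix~\ref{app:cell}.

\begin{lemma}\label{lem:cell}
Let $\Omega,\Omega'$ be independent uniform labels, and let $\bZ$ be observed
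when $\Omega$ is sent. If $N$ is large enough, then
$\EE\,\Gamma(\Omega,\Omega',\bZ)>\nu b/4$.
\end{lemma}
Fix such an $N$, and choose $p_1>1/4$ and $\gamma>0$ with
$\EE\,\Gamma\ge\nu p_1b+2\gamma$. Let $n=Kb$, and let the adversary flip at most
$p_1n$ bits.

\noindent\emph{Code construction:}
\begin{itemize}
\item The block is divided into $K$ cells. Each message $m$ is given independent
uniform labels $\omega_1(m),\dots,\omega_K(m)$, which are public.
\end{itemize}
\emph{Encoder operations:}
\begin{itemize}
\item The encoder sends $\omega_v(m)$ in cell $v$, choosing the lines
independently.
\end{itemize}
\emph{Decoder operations:}
\begin{itemize}
\item Let $\by_v$ be the part of $\by$ in cell $v$. The decoder looks for an $m$
with $\sum_vg(\omega_v(m),\omega_v(m'),\by_v)>0$ for all $m'\ne m$. There is at
most one such message.
\end{itemize}
\emph{Error analysis:}
\begin{itemize}
\item Let $m$ be sent, and put $\rho_n=2^{nR}e^{-K\gamma^2/(8b^2)}$. Over the
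random code and $\bZ$, the variables $\Gamma(\omega_v(m),\omega_v(m'),\bZ_v)$
are i.i.d.\ in $v$. By Hoeffding's inequality and a union bound, with
probability at least $1-\rho_n$,
\begin{equation}\label{eq:good}
\sum_v\Gamma(\omega_v(m),\omega_v(m'),\bZ_v)\ge\nu p_1n+\gamma K
\quad\text{for all }m'\ne m .
\end{equation}
This event does not involve the jamming strategy. Fix a code for which it has
probability at least $1-\rho_n$ on average over the messages.
\item Condition on $(M,\bZ,\bJ)$ such that~\eqref{eq:good} holds. The vector
$\bJ$ is independent of $\bX$ given $(M,\bZ)$. So the cells of $\bX$ are
independent, with the conditional laws used to define $\Gamma$. As
$|\bJ|\le p_1n$, the total score against any $m'$ has conditional mean at least
$\gamma K$. By Hoeffding's inequality again, some total score is non-positive
with probability at most $\rho_n$.
\end{itemize}
Thus $\epsilon_n\le2\rho_n$, which vanishes for $R<\gamma^2/(8b^3)$. Padding
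extends this to all $n$ for any $p_0\in(1/4,p_1)$, and part~(a) follows.

\subsection{The proof of the upper bounds}
Put $c_p=1-h(p)$. Consider $(n,R)$ codes with $\epsilon_n\to0$ and
$0<R\le c_p$. Write
\[
R=1-h(a),\qquad a=p*r\in[p,1/2),\qquad r\in[0,1/2).
\]
We say that the adversary has \emph{accuracy} $\beta$ if there are maps
$\hat\bx(\cdot)$ and events $\cG_n$, determined by $(M,\bX,\bZ)$, such that
\[
\liminf_n\PP(\cG_n)>0,\qquad
\limsup_n\tfrac1n\EE\big[d(\bX,\hat\bx(\bZ))\,\big|\,\cG_n\big]\le\beta .
\]

\begin{lemma}\label{lem:attack}
If the adversary has accuracy $\beta$, then $a(1-a)+2\beta\ge p$.
\end{lemma}
\begin{IEEEproof}
Suppose not, and choose $a'\in(a,1/2)$ with $a'(1-a')+2\beta<p$. We work under
the law of $(M,\bX,\bZ)$ conditioned on $\cG_n$. Under this law, every strategy
still has error probability at most $\epsilon_n/\PP(\cG_n)\to0$.

The adversary passes $\hat\bX=\hat\bx(\bZ)$ through a BSC$(a')$ to obtain $\bT$.
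It draws $(M',\bX',\bZ')$ from the conditional law of $(M,\bX,\bZ)$ given $\bT$,
and sets $\hat\bX'=\hat\bx(\bZ')$. Let $\bS=\bX\oplus\hat\bX$ and
$\bS'=\bX'\oplus\hat\bX'$. Let $\bW$ be a word within distance
$w=\lceil d(\hat\bX,\hat\bX')/2\rceil$ of both estimates, chosen by a rule
symmetric in them. The adversary uses $\bJ=\hat\bX\oplus\bW\oplus\bS'$ if this
has weight at most $pn$, and $\bJ=\mathbf 0$ otherwise.

On the event $\cF=\{w+|\bS|+|\bS'|\le pn\}$, the decoder receives
$\bW\oplus\bS\oplus\bS'$. This word, the event $\cF$ and the joint law are all
invariant under exchanging primed and unprimed variables. Hence the error
probability is at least $\frac12\PP(\cF,\ M\ne M')$.

The chain $M\to\hat\bX\to\bT\to M'$ is a randomized code for the BSC$(a')$, and
$R>1-h(a')$. Conditioning on $\cG_n$ multiplies message probabilities by at most
a constant. So the strong converse gives $\PP(M=M')\to0$. Next,
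$\xi_i=\PP(\hat X_i\ne T_i|\bT)$ has mean $a'$, and so
\[
\PP(\hat X_i\ne\hat X_i')=2\,\EE\,\xi_i(1-\xi_i)\le2a'(1-a').
\]
Therefore $\EE[w+|\bS|+|\bS'|]\le n(a'(1-a')+2\beta)+o(n)$. By Markov's
inequality, $\PP(\cF)$ is bounded away from zero. The same is then true of the
error probability, a contradiction.
\end{IEEEproof}

Codes of rate close to $c_p$ give the adversary good accuracy, as we show in
Appendix~\ref{app:est}.
\begin{lemma}\label{lem:est}
If $\Delta>0$, the adversary has accuracy $h(r)/(2\Delta)$. If $V$ is a
BSC$(p)$, it has accuracy $1-R/c_p$.
\end{lemma}
Since $a(1-a)\le p(1-p)+(a-p)$, Lemma~\ref{lem:attack} implies
\begin{equation}\label{eq:psq}
p^2\le(a-p)+2\beta .
\end{equation}
For part~(b), note that $a-p\le r\le h(r)/2\le h(r)/(2\Delta)$.
So~\eqref{eq:psq} gives $h(r)\ge2p^2\Delta/3$, which is the stated bound.

For part~(c), the adversary can add noise to its observation, so we may take
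$\sigma=p$. Concavity of $h$ on $[p,1/2]$ gives
$c_p-R=h(a)-h(p)\ge2c_p(a-p)$. So~\eqref{eq:psq} gives
$p^2\le\frac52(1-R/c_p)$, as required.

\section{Conclusion}\label{sec:conc}
Private randomness affects the two models differently. Against erasures,
sufficient myopia is not needed, and the thresholds for full and for positive
capacity depend only on $q$. Against flips, it is needed for full capacity, yet
arbitrarily weak binary symmetric observation noise moves the zero-rate point
beyond $1/4$.

We have not determined the erasure capacity for $q<p<(1+q)/2$, a range which
includes the classical minimum distance problem at $q=0$. The flip capacity for
$\Delta>0$ and its exact zero-rate point also remain open. Our gain over $1/4$
is small, and we have not optimized it.

\appendices
\section{Proof of Achievability in Theorem~\ref{thm:erase}}\label{app:erase}
Choose $\eta<1/2$ so small that $\mu:=1-p-h(\eta)-R>0$. If $p<q$, require also
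$2\eta<q-p$. If $q<p$, require $\eta<1-q$ and
\[
\delta_\eta:=\frac{p-q+3\eta}{1-q-\eta}<\frac12,\qquad
R<(1-q-\eta)(1-h(\delta_\eta)).
\]

\begin{lemma}\label{lem:code}
For large $n$, the base words and partitions can be chosen so that:
\begin{enumerate}[(i)]
\item $|\cL(m,E)|<L_0:=\lceil3/\mu\rceil$ for all $m$ and all $E$ with
$|E|\le pn$.
\item For $m\ne m'$, any family of disjoint pairs of positions, each lying within
a group of $\Pi_m$ and within a group of $\Pi_{m'}$, has fewer than $\eta n/16$
members.
\item If $q<p$, the probability over $(M,A)$ that
$d_{A^c}(\bu(M),\bu(m'))\le(p-q+3\eta)n$ for some $m'\ne M$ tends to zero.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We show that the random code has each property with probability tending to one.

(i) Fix $m$, $E$ and $\bu(m)$. Since $2/\ell\le\eta$, the other messages fall in
$\cL(m,E)$ independently, each with probability at most $2^{nh(\eta)-(1-p)n}$.
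At least $L_0$ of them do so with probability at most $2^{-n\mu L_0}\le2^{-3n}$.
There are at most $2^{2n}$ pairs $(m,E)$.

(ii) Let $k=\lceil\eta n/16\rceil$ and fix $\Pi_m$. Fewer than $n\ell$ pairs lie
within its groups, so there are at most $2^{n\ell}$ families of $k$ disjoint such
pairs. Generate $\Pi_{m'}$ by assigning the positions to random slots, starting
with the pairs of one family. Given the earlier assignments, the second member
of a pair joins the group of the first with probability at most
$\ell/(n-2k)\le2\ell/n$. The property thus fails with probability at most
$2^{2n}2^{n\ell}(2\ell/n)^k\to0$.

(iii) With probability tending to one, $|A^c|\ge(1-q-\eta)n$. For such an $A$,
the event has probability at most $2^{nR-n(1-q-\eta)(1-h(\delta_\eta))}\to0$ over
the base words. Now apply Markov's inequality over the choice of code.
\end{IEEEproof}

Fix such a code. Given $(m,\bz)$, call a group of $\Pi_m$ \emph{exposed} if it
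contains a position outside $A$ whose revealed bit differs from that of
$\bu(m)$.

\begin{lemma}[Flatness]\label{lem:flat}
Given $(M,\bZ,E)$, the encoder's choices in different groups of $\Pi_M$ are
independent. Each position of $A$ in an unexposed group is inverted with
conditional probability at least $\kappa:=\theta\lambda^2/\ell$.
\end{lemma}
\begin{IEEEproof}
The set $E$ is independent of $\bX$ given $(M,\bZ)$, so it can be dropped from
the conditioning. The encoder and the channel $V$ both factor over groups, which
gives independence. Write $\bu=\bu(M)$. In an unexposed group $G$, the ratios
$L_j=V(z_j|1-u_j)/V(z_j|u_j)$ are well defined. They vanish outside $A$ and lie
in $[\lambda,1/\lambda]$ on $A$. By Bayes' rule, $i\in G\cap A$ is inverted with
probability
\[
\frac{(\theta/\ell)L_i}{1-\theta+(\theta/\ell)\sum_{j\in G}L_j}
\ge\frac{\theta\lambda/\ell}{1/\lambda}=\kappa .
\]
\end{IEEEproof}

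Every exposed group contains an inverted bit. So, with probability tending to
one, $|A|\ge(q-\eta)n$ and the exposed groups cover at most $2\theta n=\eta n/2$
positions. Both events are determined by $(M,\bZ)$. Condition on a value
$(m,\bz,E)$ for which they hold.

\emph{Case I: $|A\setminus E|\ge\eta n$.} Fix $m'\in\cL(m,E)$. Let $B$ be the set
of positions of $A\setminus E$ which lie in unexposed groups and at which
$\bu(m)$ and $\bu(m')$ agree. Then $|B|\ge\eta n/2-2n/\ell$. Pair off the
elements of $B$ within each group of $\Pi_{m'}$, leaving at most one unpaired per
group. This gives at least
\[
\tfrac12(\eta n/2-3n/\ell)\ge\eta n/8
\]
disjoint pairs. By Lemma~\ref{lem:code}(ii), at least $\eta n/16$ of them have
their two members in different groups of $\Pi_m$. A group of $\Pi_m$ meets at
most $\ell$ pairs. We can therefore greedily select at least $\eta n/(32\ell)$
pairs whose members all lie in distinct groups of $\Pi_m$.

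By Lemma~\ref{lem:flat}, both members of a selected pair are inverted with
probability at least $\kappa^2$, independently over the pairs. If this happens
for one pair, then $\by$ differs from $\bu(m')$ at two unerased positions in one
group of $\Pi_{m'}$, so $m'$ is not admissible. By Lemma~\ref{lem:code}(i), the
conditional error probability is at most $L_0(1-\kappa^2)^{\eta n/(32\ell)}\to0$.

\emph{Case II: $|A\setminus E|<\eta n$.} Then $|E\cap A|>(q-2\eta)n$. If $p<q$,
this contradicts $|E|\le pn$. If $q<p$, every $m'\in\cL(m,E)$ satisfies
\[
d_{A^c}(\bu(m),\bu(m'))\le|E\setminus A|+2n/\ell\le(p-q+3\eta)n .
\]
An error in this case thus implies the event in Lemma~\ref{lem:code}(iii).

None of these bounds depends on the jamming strategy, so $\epsilon_n\to0$.

\section{Proof of Lemma~\ref{lem:cell}}\label{app:cell}
Throughout, $\ell$ is fixed and $N\to\infty$. Let $\Lambda$ be the transmitted
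line, let $\beta_i=\PP(i\in\Lambda|\Omega,\bZ)$, and put
$\bar\beta=\lambda^{-2\ell}/N$. We may assume that $\bar\beta\le1$. We first show
that the conditional law of $\Lambda$ is flat.

\begin{claim}\label{cl:line}
We have $\beta_i\le\bar\beta$ for all $i$, and
$\EE\sum_i(\lambda/N-\beta_i)^+\to0$.
\end{claim}
\begin{IEEEproof}
Let $L_j=V(Z_j|1-u_j)/V(Z_j|u_j)\in[\lambda,1/\lambda]$, and give each line
$\Lambda'$ of $\Omega$ the weight $w(\Lambda')=\prod_{j\in\Lambda'}L_j$. Then
\[
\beta_i=\frac{\sum_{\Lambda'\ni i}w(\Lambda')}{\sum_{\Lambda'}w(\Lambda')}
\le\frac{N\lambda^{-\ell}}{N^2\lambda^{\ell}}=\bar\beta .
\]
Condition on $(\Omega,\Lambda)$. The $L_j$ are independent. Since $q=1$, they
have mean one for $j\notin\Lambda$.

The $N$ lines of any one slope $s_1$ are disjoint, and at most $\ell$ of them meet
$\Lambda$. Their weights are thus independent and bounded, and all but at most
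$\ell$ have mean one. The average of these weights is within $O(N^{-1/2})$ of one
in $L^1$. Averaging over the slopes gives the same bound for
$N^{-2}\sum_{\Lambda'}w(\Lambda')$.

For $i\notin\Lambda$, the $N$ lines through $i$ are disjoint apart from $i$, and
at most $\ell$ of them meet $\Lambda$. So the same bound holds for
$N^{-1}\sum_{\Lambda'\ni i}w(\Lambda')/L_i$. Hence $N\beta_i/L_i\to1$ in
probability, uniformly in $(\Omega,\Lambda)$ and $i\notin\Lambda$. As
$L_i\ge\lambda$ and $\PP(i\in\Lambda)=1/N$, we get
$\max_i\EE(\lambda-N\beta_i)^+\to0$. The expected sum in the claim is at most
$\ell$ times this maximum.
\end{IEEEproof}

Fix $(\omega,\omega',\bz)$ and a set $F$ of flips, and let $F_0=F\setminus D$.

A flip at $i\in D$ does not affect $f_D$. It changes the conditional mean of
$d(\cdot,\bu')-d(\cdot,\bu)$ by $-2(1-2\beta_i)$. Together with its charge $\nu$,
it contributes $4(\beta_i-\lambda/N)$ to the expression defining $\Gamma$.

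The flips in $F_0$ do not affect the difference of distances. They satisfy
\begin{align*}
f_D(\omega,\bX\oplus\one_F)&\ge\min\{\ell/2,|\Lambda\setminus D|\}-|\Lambda\cap F_0|,\\
f_D(\omega',\bX\oplus\one_F)&\le f_D(\omega',\bX)+\min\{\ell/2,|F_0|\}.
\end{align*}
The conditional mean of $|\Lambda\cap F_0|$ is at most $\bar\beta|F_0|$. Together
with their charge, these flips contribute at least
\[
\nu\big(|F_0|-\min\{\ell/2,|F_0|\}-\bar\beta|F_0|\big)\ge-\nu\bar\beta\ell/2=-o(1).
\]
Minimizing over $F$, taking expectations and using Claim~\ref{cl:line}, we obtain
\[
\EE\,\Gamma\ge\EE[d(\bX,\bu')-d(\bX,\bu)]
+\nu\,\EE\min\{\ell/2,|\Lambda\setminus D|\}-\nu\,\EE f_D(\Omega',\bX)-o(1).
\]

The first expectation is $b/2-\ell$. The variable $|\Lambda\setminus D|$ is
binomial with parameters $\ell$ and $1/2$. So the second expectation is
$\ell/2-\frac12\EE\big||\Lambda\setminus D|-\ell/2\big|\ge\ell/2-\sqrt\ell/4$.
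For the third, note that outside $D$ the word $\bX$ differs from $\bu'$ only on
$\Lambda$. Three given positions of $\Lambda$ lie on a common line of $\Omega'$
with probability $1/N$. Hence $\EE f_D(\Omega',\bX)\le2+\ell^4/N$. Since
$\nu\to2$,
\[
\EE\,\Gamma\ge b/2-\sqrt\ell/2-4-o(1).
\]
Finally, $\nu b/4=b/2-\lambda\ell$, and the lemma follows from the choice of
$\ell$.

\section{Proof of Lemma~\ref{lem:est}}\label{app:est}
Let $\bY^\circ$ be the output of a BSC$(p)$ with input $\bX$. For $p'<p$, i.i.d.\
Bernoulli$(p')$ jamming meets the weight constraint with probability tending to
one. By Fano's inequality, its output $\bY'$ satisfies $H(M|\bY')=o(n)$. We can
obtain $\bY^\circ$ by adding Bernoulli$(\zeta)$ noise to $\bY'$, where
$p'*\zeta=p$. Thus $H(M|\bY^\circ)\le nh(\zeta)+o(n)$. Letting $p'\uparrow p$
gives
\begin{equation}\label{eq:fano}
H(M|\bY^\circ)=o(n).
\end{equation}

Let $P_e(X_i|G)$ be the least probability of error in guessing $X_i$ from $G$. If
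$G\to X_i\to Z_i$ is a Markov chain, then
\begin{equation}\label{eq:bit}
I(X_i;Z_i|G)\ge2c\,P_e(X_i|G).
\end{equation}
Indeed, the mutual information across $V$ is concave in the input law, is zero at
the two point masses, and equals $c$ at the uniform law. Below, $\bZ_{\sim i}$ is
$\bZ$ without $Z_i$. We shall also use that
$I(X_i;Z_i|G)=H(Z_i|G)-H(Z_i|X_i)$ cannot increase when coordinates of
$\bZ_{\sim i}$ are added to $G$.

\emph{The case $\Delta>0$.} By~\eqref{eq:fano},
$H(\bY^\circ|M)\le n-nR+o(n)=nh(p*r)+o(n)$. Mrs.\ Gerber's lemma then gives
$H(\bX|M)\le nh(r)+o(n)$. Using~\eqref{eq:fano} again,
\begin{equation}\label{eq:hx}
H(\bX|\bY^\circ)\le nh(r)+o(n).
\end{equation}
Let $\tilde\bZ$ be $\bZ$ with each coordinate erased independently with
probability $\Delta/c$. The channel from $X_i$ to $\tilde Z_i$ is symmetric with
capacity $c_p$. It is known that such a channel is more capable than the
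BSC$(p)$~\cite{sas}, and we recall the argument. The channel is equivalent to a
BSC whose random crossover probability $\Sigma$ is revealed at the output, with
$\EE h(\Sigma)=h(p)$. For a Bernoulli$(s)$ input, the convexity in Mrs.\ Gerber's
lemma gives
\[
\EE[h(s*\Sigma)-h(\Sigma)]\ge h(s*p)-h(p).
\]
Take $\tilde\bZ$ and $\bY^\circ$ independent given $\bX$, and put
$G_i=(\tilde Z_1,\dots,\tilde Z_{i-1},Y^\circ_{i+1},\dots,Y^\circ_n)$. Replacing
one coordinate at a time,
\[
I(\bX;\tilde\bZ)-I(\bX;\bY^\circ)
=\sum_i\big[I(X_i;\tilde Z_i|G_i)-I(X_i;Y_i^\circ|G_i)\big]\ge0 .
\]
So~\eqref{eq:hx} also bounds $H(\bX|\tilde\bZ)$.

We now reveal the erased coordinates one at a time, a device used for example
in~\cite{mont}. The chain rule and~\eqref{eq:bit} give
\[
nh(r)+o(n)\ge I(\bX;\bZ|\tilde\bZ)\ge\frac\Delta c\sum_iI(X_i;Z_i|\bZ_{\sim i})
\ge2\Delta\sum_iP_e(X_i|\bZ).
\]
The best bitwise estimate from $\bZ$ therefore has accuracy $h(r)/(2\Delta)$,
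with $\cG_n$ the sure event.

\emph{The case $V=\mathrm{BSC}(p)$.} Here $(M,\bX,\bZ)$ has the law of
$(M,\bX,\bY^\circ)$. Let $\tilde\bx(m,\bz)$ be the best bitwise estimate of $\bX$
from $(M,\bZ)$. By~\eqref{eq:fano}, the chain rule and~\eqref{eq:bit},
\[
n(c_p-R)+o(n)\ge I(\bX;\bZ|M)\ge\sum_iI(X_i;Z_i|M,\bZ_{\sim i})
\ge2c_p\,\EE\,d(\bX,\tilde\bx(M,\bZ)).
\]
Take $\hat\bx(\bz)=\tilde\bx(\phi(\bz),\bz)$ and $\cG_n=\{\phi(\bZ)=M\}$. One
permitted strategy is to draw Bernoulli$(p)$ noise and apply it only if its
weight is at most $pn$. Hence
$\PP(\cG_n)\ge\PP(|\bX\oplus\bZ|\le pn)-\epsilon_n$, and the right side tends to
$1/2$ by the central limit theorem. The two estimates coincide on $\cG_n$, so the
adversary has accuracy $(c_p-R)/c_p$.

\end{document}
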